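\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}
\begin{frontmatter}

\title{Periodic solutions of a critical neutral delay differential equation under forcing of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodically forced neutral equation $y'(t)\pm y'(t-1)+f(y(t))+g(y(t-1))=s(t)$, in which the damping vanishes at high frequency and small divisors occur. For monotone laws of Gevrey class, we prove that a periodic solution exists for almost every period and for every smooth source, however large. The set of admissible periods does not depend on the equation. The proof is an a priori estimate for all periodic solutions: almost no energy can cross certain bands of frequencies, which are selected after the solution is given. The result extends to the system describing two nonlinear cracks. For small sources and every period, we obtain an asymptotically stable periodic solution, which attracts all solutions under a growth condition. Without smallness, uniqueness can fail. Finally, the Diophantine condition used in earlier work is shown to hold only on a null set of periods.
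\end{abstract}

\begin{keyword}
neutral delay differential equations \sep periodic solutions \sep large forcing \sep small divisors \sep energy flux
\MSC 34K13 \sep 34K40
\end{keyword}
\end{frontmatter}

\section{Introduction}

We are interested in the $T$-periodic solutions of the neutral delay differential equation (NDDE)
\begin{equation}\label{NDDE}
y'(t)+c\,y'(t-1)+f(y(t))+g(y(t-1))=s(t),
\end{equation}
where the source $s$ has period $T=2\pi/\omega$. The standing assumptions are
\begin{equation}\label{Hyp}
\begin{gathered}
c=\pm1,\qquad f,g\in C^1(\R),\qquad f(0)=g(0)=0,\qquad f(\pm\infty)=\pm\infty,\\
f'>0,\qquad |g'|\le\gamma f'\quad\text{with }0\le\gamma<1.
\end{gathered}
\end{equation}
The main theorem also requires Gevrey regularity: for some $C_0,\kappa\ge1$,
\begin{equation}\label{Gevrey}
|f^{(j)}(r)|+|g^{(j)}(r)|\le C_0^{\,j}\,(j!)^\kappa\,(1+|f(r)|),\qquad j\ge1,\ r\in\R.
\end{equation}
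Two complementary results use instead the growth condition
\begin{equation}\label{Growth}
f(r)^2/|r|\to+\infty\quad\text{as }|r|\to\infty.
\end{equation}
All these conditions hold if $f(r)$ is $r+r^3$, $\sinh r$, or the smoothed bilinear law $2r+\sqrt{1+r^2}-1$, and $g=\pm\gamma f$.

Junca and Lombard \cite{JL} introduced (\ref{NDDE}) as a scalar model for an elastic wave trapped between two nonlinear cracks \cite{JL12,JL15}. Cracks reflect high frequencies almost perfectly, which accounts for the critical value $|c|=1$. The characteristic roots then approach the imaginary axis, and the linear periodic problem may lose a derivative. The basic question is whether a periodic excitation has a periodic response.

Three answers are given in \cite{JL}. A periodic solution exists at any amplitude if $1/T$ is an integer. It exists for small sources in $H^1$ if $T$ satisfies a Diophantine condition, which holds for rational $T$. When $g=0$, a slowly varying periodic solution attracts the solutions that are assumed to stay in a suitable bounded range. The boundedness of solutions and the measure of the Diophantine set are left open there.

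Other approaches do not reach large sources with irrational periods. Coincidence degree has been used for critical neutral equations when the delay and the period are commensurate \cite{LGZ}. The Fredholm theory of periodic hyperbolic problems \cite{KR} assumes a nonresonance condition that rules out small divisors. The recent theory of weakly damped systems \cite{GMW,LR,MSW} solves linear periodic problems with a loss of derivatives, and the nonlinear results of \cite{LR} concern small sources. To our knowledge, no existence theorem for (\ref{NDDE}) covers large sources at an irrational period, or even small sources at almost every period.

Our purpose is to prove existence \emph{for almost every period and with no restriction on the amplitude} (theorem \ref{ThMain}). The energy method only bounds $f(y)$ in $L^2$, which gives no compactness. Moreover, the resonant frequencies depend on the unknown solution, so they cannot be avoided by discarding periods in advance. We show instead that, wherever the resonances lie, many bands of frequencies are free of them. The parts of the solution below and above a well-chosen band behave as functions of two independent variables. The energy flux across the band is then very small. Since this flux has to feed the dissipation of all higher modes, these modes are small too.

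Several ingredients are classical. The energy identity is that of \cite{JL}. The study of the flux through a given frequency comes from Onsager's problem in fluid mechanics \cite{CET}. The separation of regular and nearly resonant modes in a Lyapunov--Schmidt reduction is familiar from \cite{CW}, and the very weak coupling of separated scales from averaging theory \cite{Nei}. The counting in lemma \ref{LemWindows} is a standard overlap estimate of metric number theory \cite{Har}.

Section \ref{SecEnergy} contains the energy balance and a regularization. Section \ref{SecSD} defines the admissible periods, and shows that the condition of \cite{JL} fails almost everywhere. The main theorem is proved in section \ref{SecExist}, where two cracks and rational periods are also treated. Section \ref{SecStab} deals with uniqueness and stability, and section \ref{SecConclu} lists the remaining questions.

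\section{Energy balance}\label{SecEnergy}

\subsection{Notations}

We denote by $H^\sigma_\sharp$ the Sobolev space of real $T$-periodic functions $z=\sum z_ke^{ik\omega t}$. The norm $\|\cdot\|$ and the product $\langle\cdot,\cdot\rangle$ are those of $L^2$ for the normalized measure, in one or two periodic variables. We set $\tau_xz=z(\cdot+x)$ and $\tau=\tau_{-1}$. For $0\le\eps\le1$, consider
\begin{equation}\label{Reg}
Ly+\NN(y)=s,\qquad Ly=(1+\eps)y'+c\,\tau y',\qquad \NN(y)=f(y)+\tau g(y).
\end{equation}
The case $\eps=0$ is (\ref{NDDE}). Given a solution $y\in H^1_\sharp$, we write
$$
F=f(y),\qquad G=g(y),\qquad H=h(y),\quad\text{where }h=(1+\eps)f-c\,g.
$$
Put $y'_k=ik\omega y_k$. Equation (\ref{Reg}) gives $|(1+\eps)y_k'+F_k-s_k|=|y_k'+cG_k|$. After squaring, this reads
\begin{equation}\label{Balance}
D_k=-2k\,\Theta_k,
\end{equation}
where $\Theta_k=\Re\big(\overline{i\omega y_k}\,H_k\big)$ and
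$$
D_k=(2\eps+\eps^2)|y_k'|^2+|F_k-s_k|^2-|G_k|^2-2(1+\eps)\,\Re\big(\overline{y_k'}\,s_k\big).
$$
Since $\sum k\Theta_k=\langle h(y),y'\rangle=0$, we have the absolutely convergent identity
\begin{equation}\label{Total}
\sum_{k\in\Z}D_k=0.
\end{equation}

\subsection{The regularized NDDE}

\begin{lemma}\label{LemReg}
If $0<\eps\le1$ and $s\in L^2_\sharp$, then (\ref{Reg}) has a solution in $H^1_\sharp$.
\end{lemma}

\begin{proof}
The symbol of $L+1$ has modulus at least $(1+(1+\eps)^2k^2\omega^2)^{1/2}-|k|\omega$. Hence $(L+1)^{-1}$ gains one derivative, and
\begin{equation}\label{MapK}
\mathcal K(y)=(L+1)^{-1}(s+y-\NN(y))
\end{equation}
is continuous and compact on $H^1_\sharp$. For $\mu\in[0,1]$, the equation $y=\mu\mathcal K(y)$ is (\ref{Reg}) with source $\mu s$ and laws $f_\mu(r)=\mu f(r)+(1-\mu)r$, $g_\mu=\mu g$. These laws satisfy (\ref{Hyp}) with the same $\gamma$. By (\ref{Total}),
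$$
2\eps\|y'\|^2\le4\|y'\|\,\|s\|+C\|s\|^2,
$$
so $\|y'\|\le C_\eps$. Therefore $y$ either has a constant sign or is bounded by a constant. In both cases, the means $m_f$ and $m_g$ of $f_\mu(y)$ and $g_\mu(y)$ satisfy $|m_g|\le\gamma|m_f|+C_\eps$. As $m_f+m_g=\mu s_0$, the mean $m_f$ is bounded. Since $|f_\mu(r)|\ge\min(|r|,|f(r)|)$, the function $y$ is bounded at some point, hence in $H^1_\sharp$, uniformly in $\mu$. The Leray--Schauder theorem applies.
\end{proof}

\section{Small divisors}\label{SecSD}

Let $\alpha=2/T$, and write $k\alpha=p_k+\delta_k$ with $p_k\in\Z$ and $-1/2<\delta_k\le1/2$. Then $k\omega=\pi(p_k+\delta_k)$, and
\begin{equation}\label{Symbol}
|1+\eps+c\,e^{-ik\omega}|\ge|\sin\pi\delta_k|\ge2|\delta_k|.
\end{equation}
We shall see that the mode $k$ can be resonant only if $k\delta_k$ is close to a number $\beta$ which depends on the solution.

\subsection{Nonresonant windows}

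For a large integer $\nu$, we define
\begin{equation}\label{Scales}
\lambda=e^\nu,\qquad J=\nu^{32},\qquad N_j=\exp(\nu^{34})\,\lambda^{7j},\qquad I_j=(N_j,\lambda^4N_j]\cap\Z,
\end{equation}
for $1\le j\le J$. The sets $I_j$ are called windows. Note that $\log N_j\le2\nu^{34}$, so that $\lambda$ dominates every fixed power of $\log N_j$.

\begin{lemma}\label{LemWindows}
Almost every $\alpha>0$ has the following two properties.
\begin{enumerate}
\item There is $C$ such that
\begin{equation}\label{Dioph}
|\delta_k|^{-1}\le C\,|k|\log^2(2|k|),\qquad k\ne0.
\end{equation}
\item For every $B>0$, there are $C_B$ and $\nu_B$ such that, if $\nu\ge\nu_B$ and $|\beta|\le B$, then at least $2J/3$ indices $j$ satisfy
\begin{equation}\label{Good}
\sum_{|k|\in I_j}(k\delta_k-\beta)^{-2}\le C_B\,\nu^{13}.
\end{equation}
\end{enumerate}
\end{lemma}

We denote by $\TT$ the set of periods $T=2/\alpha$ with these two properties. Its complement in $(0,\infty)$ has measure zero. It is essential below that the null set does not depend on $\beta$.

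\begin{proof}
We may assume $0<\alpha<1$. Each $\delta_k$, $k\neq0$, is uniformly distributed, so property 1 follows from the Borel--Cantelli lemma. For property 2, it suffices to consider $k>0$, because $k\delta_k$ is even in $k$.

\noindent\underline{Step 1: a mean value}. Let $X_j=\sum_{k\in I_j}(1+k^2\delta_k^2)^{-1}$. We have
$$
\int_0^1X_j\,d\alpha\le\sum_{k\in I_j}\frac\pi k\le C\nu.
$$
By Markov's inequality and the Borel--Cantelli lemma, almost every $\alpha$ satisfies $\sum_jX_j\le J\nu^3$ for large $\nu$. Then $X_j\le6\nu^3$ except for at most $J/6$ indices.

\noindent\underline{Step 2: coincidences}. Let $Z_\nu$ be the number of pairs $k<k'$, taken in different windows, such that
\begin{equation}\label{Pair}
|k\delta_k|\le\nu,\quad |k'\delta_{k'}|\le\nu,\quad |k\delta_k-k'\delta_{k'}|\le2\nu^{-5},\quad \frac{p_k}{k}\ne\frac{p_{k'}}{k'}.
\end{equation}
Fix $k,k'$, so that $k'\ge\lambda^3k$, and let $q=\gcd(k,k')$. Under (\ref{Pair}), the integer $p_kk'-p_{k'}k$ is a nonzero multiple of $q$, of modulus at most $2\nu k'/k$. Each such multiple determines $p_k\in[0,k]$ modulo $k/q$, and thus comes from at most $q+1\le2q$ pairs $(p_k,p_{k'})$. This leaves at most $8\nu k'/k$ pairs.

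For each of them, $k'\delta_{k'}-k\delta_k$ is an affine function of $\alpha$, with slope $k'^2-k^2\ge k'^2/2$. Hence (\ref{Pair}) holds on a set of measure at most $64\nu^{-4}/(kk')$. Summation gives $\int_0^1Z_\nu\,d\alpha\le CJ^2\nu^{-2}$. As in step 1, almost every $\alpha$ satisfies $Z_\nu<J^2/100$ for large $\nu$.

\noindent\underline{Step 3: uniformity in $\beta$}. Fix $\alpha$ satisfying (\ref{Dioph}) and the conclusions of both steps. Let $|\beta|\le B$ and $\nu\ge B+1$. Suppose that at least $J/6$ windows contain an integer $k$ with $|k\delta_k-\beta|\le\nu^{-5}$, and pick one such integer in each.

Any two of them satisfy the first three conditions of (\ref{Pair}). They also satisfy the last one if $\nu$ is large. Otherwise, (\ref{Dioph}) would give
$$
|k'\delta_{k'}|=(k'/k)^2\,|k\delta_k|\ge\lambda^6\nu^{-69}>\nu.
$$
Thus $Z_\nu\ge J^2/100$, a contradiction.

Consequently, at least $2J/3$ windows satisfy both $X_j\le6\nu^3$ and $|k\delta_k-\beta|>\nu^{-5}$ on $I_j$. On these windows $(k\delta_k-\beta)^{-2}\le C_B\nu^{10}(1+k^2\delta_k^2)^{-1}$, and (\ref{Good}) follows.
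\end{proof}

\begin{lemma}\label{LemSums}
Assume (\ref{Dioph}). For $X\ge1$ and $0<\eta\le1$, one has
\begin{gather}
k\ne0,\ |\delta_k|\le\eta\ \Longrightarrow\ |k|\ge\big(C\eta\log^2(2/\eta)\big)^{-1},\label{Sep}\\
\sum_{0<|k|\le X}\delta_k^{-2}\le CX^2\log^4(2X),\qquad
\sum_{k\ne0,\ |\delta_k|\le\eta}k^{-2}\le C\eta^2\log^4(2/\eta),\label{Sum1}\\
\sum_{|k|>X,\ |\delta_k|>\eta}(k\delta_k)^{-2}\le\frac{C\log^2(2/\eta)}{X\eta}.\label{Sum2}
\end{gather}
Moreover, every point of $\R/T\Z$ lies within $C\log^2(2X)/X$ of a point $2n$, with $n$ an integer in $[0,X]$.
\end{lemma}

\begin{proof}
For (\ref{Sep}), either $|k|>1/\eta$, or $\log(2|k|)\le\log(2/\eta)$ and (\ref{Dioph}) applies.

Apply now (\ref{Dioph}) and (\ref{Sep}) to differences of integers. The numbers $\delta_k$ with $|k|\le X$ are $(CX\log^2(2X))^{-1}$-separated. The integers $k$ with $|\delta_k|\le\eta$ are $(C\eta\log^2(2/\eta))^{-1}$-separated. Both families contain $0$, which gives (\ref{Sum1}).

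It also follows that the block $2^iX<|k|\le2^{i+1}X$, $2^j\eta<|\delta_k|\le2^{j+1}\eta$ has at most $C2^{i+j}X\eta\log^2(2/\eta)$ elements. Summing over $i,j\ge0$ gives (\ref{Sum2}).

Finally, Dirichlet's theorem provides coprime $p,q$ with $1\le q\le X$ and $|q\alpha-p|\le1/X$. The points $n\alpha$, $0\le n<q$, are then $2/q$-dense modulo $1$, and $q\ge X/(C\log^2(2X))$ by (\ref{Sep}). It remains to multiply by $T$.
\end{proof}

\subsection{About the earlier Diophantine condition}

Let $d=f'(0)-c\,g'(0)>0$, and let $\Omega_k$ be the point of $\{p\pi:\ p\in\Z,\ c(-1)^p=-1\}$ closest to $k\omega$. The existence theorem of \cite{JL} for general periods assumes
\begin{equation}\label{Old}
\liminf_{|k|\to\infty}|d-\Omega_k(k\omega-\Omega_k)|>0.
\end{equation}
The next result answers the question on which that paper ends. It is not used in the sequel, but it shows that the small divisors cannot be avoided.

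\begin{proposition}\label{PropNull}
For almost every $T$, condition (\ref{Old}) fails for all $d>0$ and both signs of $c$.
\end{proposition}

\begin{proof}
By ergodicity of the Gauss map \cite[Chapter 3]{EW}, the continued fraction $[a_0;a_1,\dots]$ of almost every $\alpha$ contains every finite word. Let $M$ be odd. Since the word $(M,M,M,M)$ occurs, there is an even $n$ with $a_{n+1}=a_{n+2}=a_{n+3}=M$.

The convergents $P/Q$ of orders $n$ and $n+2$ both satisfy $0<Q(Q\alpha-P)<1/M$. One of them has an odd numerator, since $P_{n+2}=MP_{n+1}+P_n$ and $\gcd(P_n,P_{n+1})=1$. For this convergent, set $\eta=\pi^2P(Q\alpha-P)\in(0,\pi^2\alpha/M)$.

Choose an integer $j$ with $c(-1)^j=-1$ and $|j-\sqrt{d/\eta}|\le1$. Put $k=jQ$ and $\Omega=\pi jP$. As $M\to\infty$, both $k$ and $\Omega$ tend to infinity, and $\Omega(k\omega-\Omega)=j^2\eta\to d$. In particular $\Omega=\Omega_k$ for large $M$, and (\ref{Old}) fails.
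\end{proof}

\section{Existence of periodic solutions}\label{SecExist}

\subsection{Almost every period}

\begin{theorem}[Sources of arbitrary amplitude]\label{ThMain}
Let $T$ belong to the set of full measure $\TT$. Assume (\ref{Hyp}) and (\ref{Gevrey}), and let $s\in H^\sigma_\sharp$ with $\sigma>3$. Then (\ref{NDDE}) has a solution in $H^1_\sharp$. The set of all such solutions is compact in $H^r_\sharp$ for $1\le r<(\sigma-1)/2$. In particular, they are all smooth if $s$ is smooth.
\end{theorem}

The proof occupies sections \ref{SubWindow} to \ref{SubFlux}. There, $y\in H^1_\sharp$ is any solution of (\ref{Reg}), with $0\le\eps\le1$. The letter $C$, also in exponents, denotes constants that depend only on $T$, $f$, $g$, $\sigma$ and a bound on $\|s\|_{H^\sigma}$. The integer $\nu$ is larger than a threshold which depends only on the same data. No constant depends on $\eps$, $y$, $\nu$, or an order of differentiation.

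\subsection{Choice of a window}\label{SubWindow}

By (\ref{Reg}) and (\ref{Symbol}), $\sum|k\delta_ky_k|^2\le C(1+\|F\|^2)$. By (\ref{Dioph}), the sequence $(s_k/\delta_k)_{k\neq0}$ is square summable. Hence (\ref{Total}) gives
$$
\|F-s\|^2-\gamma^2\|F\|^2\le4\sum|y_k's_k|\le C(1+\|F\|).
$$
It follows that
\begin{equation}\label{Basic}
\|F\|+\|G\|\le C,\qquad\sum|k\delta_ky_k|^2\le C,
\end{equation}
and then, by the Cauchy--Schwarz inequality,
\begin{equation}\label{SourceTail}
\sum_{|k|>X}|y_k's_k|\le CX^{1-\sigma}\log^2(2X),\qquad X\ge1.
\end{equation}
The case $j=1$ of (\ref{Gevrey}) implies $1+|f(r+\zeta)|\le e^{C_0|\zeta|}(1+|f(r)|)$. So, for any continuous periodic $Y$ within uniform distance $1$ of a translate of $y$,
\begin{equation}\label{GevY}
\|f^{(j)}(Y)\|+\|g^{(j)}(Y)\|\le C^{j+1}(j!)^\kappa,\qquad j\ge0.
\end{equation}

Put $a=f'(y)$, $b=g'(y)$ and $\beta=(a_0-c\,b_0)/(\pi\omega)$. Then $\|a\|+\|b\|+|\beta|\le C$. At least $J/3$ windows satisfy (\ref{Good}) both for this $\beta$ and with $\beta$ replaced by $0$. The sets $\lambda^{-2}N_j<|k|\le\lambda^5N_j$ are pairwise disjoint. Therefore one of these windows, whose left endpoint we call $N$, also satisfies
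\begin{equation}\label{Quiet}
\sum_{\lambda^{-2}N<|k|\le\lambda^5N}\big(|a_k|^2+|b_k|^2+|k\delta_ky_k|^2\big)\le C\nu^{-32}.
\end{equation}

We split $y=u+v+w$ according to the frequencies:
\begin{itemize}
\item $u$ contains the modes $|k|\le N$;
\item $v$ contains the modes $|k|>N$ with $|\delta_k|\le(\lambda^3N)^{-1}$;
\item $w=\Pi y$, where $\Pi$ is the projection on the remaining set of modes $\Lambda$.
\end{itemize}
Thus $u$ varies slowly under small translations, and $v$ varies slowly under translations by even integers. We divide $\Lambda$ into
$$
S=\{k\in\Lambda:\ |k|\le\lambda^4N,\ |\delta_k|\le\lambda/N\},\qquad R=\Lambda\setminus S.
$$
On $R$ we have $|k\delta_k|>\lambda$. Using (\ref{Sum2}) with $(X,\eta)=(N,\lambda/N)$ and with $(X,\eta)=(\lambda^4N,(\lambda^3N)^{-1})$, we find
\begin{equation}\label{SumR}
\sum_{k\in R}(k\delta_k)^{-2}\le\nu^C/\lambda.
\end{equation}
Apply the Cauchy--Schwarz inequality, with (\ref{Good}) for $\beta=0$ and (\ref{Quiet}) on $S$, and with (\ref{Basic}) and (\ref{SumR}) on $R$. This yields
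\begin{equation}\label{Wsmall}
\|w\|_\infty\le C\nu^{13/2-16}+\nu^C\lambda^{-1/2}\le\nu^{-9}.
\end{equation}
No smallness is claimed for $u$ or $v$.

\subsection{Elimination of the intermediate modes}

The linearization of $\NN$ at $y$ is $\NN'(y)z=az+\tau(bz)$.

\begin{lemma}\label{LemLin}
The operator $\mathcal L=L+\Pi\NN'(y)$ is an isomorphism from $\Pi H^1_\sharp$ onto $\Pi L^2_\sharp$, and $\|z\|_\infty\le\nu^7\|\mathcal Lz\|$ for $z\in\Pi H^1_\sharp$.
\end{lemma}

\begin{proof}
\underline{Step 1: the diagonal}. The diagonal part $\mathcal D$ of $\mathcal L$ has the symbol
$$
d_k=ik\omega(1+\eps+c\,e^{-ik\omega})+a_0+b_0e^{-ik\omega}.
$$
On $R$, (\ref{Symbol}) gives $|d_k|\ge\omega|k\delta_k|$. On $S$, we have $c\,e^{-ik\omega}=\pm e^{-i\pi\delta_k}$. With the plus sign, $|d_k|\ge\omega|k|$. With the minus sign,
\begin{align*}
\Re\,d_k&=-k\omega\sin\pi\delta_k+a_0-c\,b_0\cos\pi\delta_k\\
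&=-\pi\omega(k\delta_k-\beta)+O(\lambda^7N^{-2}).
\end{align*}
Since $|k\delta_k-\beta|\ge\nu^{-7}$ by (\ref{Good}), we get $|d_k|\ge\omega|k\delta_k-\beta|$ in both cases. Hence
\begin{equation}\label{Diag}
\sum_{k\in S}|d_k^{-1}|^2\le C\nu^{13},\qquad\sum_{k\in R}|d_k^{-1}|^2\le\nu^C/\lambda.
\end{equation}
As $|\delta_k|$ is bounded below on $\Lambda$, the operator $\mathcal D$ is an isomorphism from $\Pi H^1_\sharp$ onto $\Pi L^2_\sharp$.

\noindent\underline{Step 2: the off-diagonal part}. The matrix $\mathcal M=\mathcal D^{-1}(\mathcal L-\mathcal D)$ has a zero diagonal, and $|\mathcal M_{kl}|\le|d_k^{-1}|(|a_{k-l}|+|b_{k-l}|)$. If $k\ne l$ are both in $S$, then $|\delta_{k-l}|\le2\lambda/N$. By (\ref{Sep}), $k-l$ then lies in the range of summation of (\ref{Quiet}). The Cauchy--Schwarz inequality gives
$$
\sum_{k\in S}|\mathcal M_{kl}|\le
\begin{cases}C\nu^{13/2-16},&l\in S,\\ C\nu^{13/2},&l\in R,\end{cases}
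\qquad\quad
\sum_{k\in R}|\mathcal M_{kl}|\le\nu^C\lambda^{-1/2},\quad l\in\Lambda.
$$
So $\mathcal M$ has operator norm at most $1/2$ for the norm
$$
\|z\|_*=\sum_{k\in S}|z_k|+\nu^7\sum_{k\in R}|z_k|.
$$
For $\zeta\in\Pi L^2_\sharp$, (\ref{Diag}) gives $\|\mathcal D^{-1}\zeta\|_*\le C\nu^{13/2}\|\zeta\|$. The equation $(1+\mathcal M)z=\mathcal D^{-1}\zeta$ therefore has a unique solution with $\|z\|_*<\infty$, and $\|z\|_\infty\le\|z\|_*\le\nu^7\|\zeta\|$. Finally $\mathcal Dz\in L^2$, so $z\in\Pi H^1_\sharp$.
\end{proof}

Let $\mathcal U$ be the open set of continuous $T$-periodic functions at uniform distance less than $\lambda^{-1/2}$ from some translate of $u+v$. We now solve the projected equation \emph{without source}, because it is invariant under translations.

\begin{lemma}\label{LemRed}
For each $\psi\in\mathcal U$, there is a unique $W=W(\psi)\in\Pi H^1_\sharp$ such that
\begin{equation}\label{Range}
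LW+\Pi\NN(\psi+W)=0,\qquad\|W\|_\infty\le\nu^{-8}.
\end{equation}
The map $W$ is smooth, commutes with translations, and satisfies
\begin{equation}\label{Close}
\|W(u+v)-w\|_\infty\le\nu^CN^{-\sigma}.
\end{equation}
Let $\psi(\theta)$ be a smooth path in $\mathcal U$, with $\|\partial_\theta^j\psi\|_\infty\le\Omega^j$ for some $\Omega>0$ and all $j\ge1$. Put $Y=\psi+W(\psi)$. Then each $\Phi\in\{W(\psi),f(Y),g(Y)\}$ satisfies
\begin{equation}\label{Deriv}
\|\partial_\theta^j\Phi\|\le(\nu^C\Omega)^j,\qquad1\le j\le\ell:=\nu^{34}.
\end{equation}
\end{lemma}

\begin{proof}
\underline{Step 1: construction}. Both conditions in (\ref{Range}) are translation invariant, so we may assume $\|\psi-u-v\|_\infty<\lambda^{-1/2}$. Since $Lw+\Pi\NN(y)=\Pi s$, the equation is equivalent to
$$
W=w-\mathcal L^{-1}\Pi\big[s+\NN(\psi+W)-\NN(y)-\NN'(y)(W-w)\big].
$$
Consider the right-hand side on the ball $\|W\|_\infty\le\nu^{-8}$ of continuous functions. There, $\|\psi+W-y\|_\infty\le2\nu^{-8}$. By (\ref{GevY}) and lemma \ref{LemLin}, this map has Lipschitz constant at most $C/\nu$. It moves the point $w$ by at most
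$$
C\nu^7\big(\|\psi-u-v\|_\infty+N^{-\sigma}\big).
$$
In view of (\ref{Wsmall}), it is a contraction of the ball, and its fixed point is interior. This gives existence, uniqueness and (\ref{Close}). Uniqueness implies that $W$ commutes with translations. The implicit function theorem gives smoothness, with values in $\Pi H^1_\sharp$ by the fixed point formula. The same Lipschitz estimate shows that
\begin{equation}\label{LinY}
\|z\|_\infty\le2\nu^7\|(L+\Pi\NN'(Y))z\|,\qquad z\in\Pi H^1_\sharp.
\end{equation}

\noindent\underline{Step 2: derivatives}. Fix $\theta$ and put $\eta_j=\|\partial_\theta^jY\|_\infty/j!$. By (\ref{GevY}) and the inequality $i!\le\ell^i$,
$$
\big(\|f^{(i)}(Y)\|+\|g^{(i)}(Y)\|\big)/i!\le(\nu^C)^i,\qquad1\le i\le\ell.
$$
Take the $j$-th Taylor coefficient of (\ref{Range}) and use (\ref{LinY}). For a sufficiently large fixed power $Q$ of $\nu$, we obtain
$$
\eta_j\le Q\,\Omega^j+\sum_{i=2}^jQ^i\sum_{\substack{j_1+\dots+j_i=j\\ j_1,\dots,j_i\ge1}}\eta_{j_1}\cdots\eta_{j_i},\qquad1\le j\le\ell.
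$$
Let $\rho=(32Q^3\Omega)^{-1}$ and $\chi_j=\sum_{i=1}^j\eta_i\rho^i$, with $\chi_0=0$. Then
$$
\chi_j\le\frac1{16Q^2}+\sum_{i\ge2}(Q\chi_{j-1})^i,
$$
and induction gives $\chi_\ell\le1/(8Q^2)$. Thus $\eta_j\le\rho^{-j}$. The $j$-th Taylor coefficients of $f(Y)$ and $g(Y)$ have norm at most $\rho^{-j}\sum_{i\ge1}(Q\chi_\ell)^i\le\rho^{-j}$. Multiplying by $j!\le\ell^j$ and using $W=Y-\psi$ gives (\ref{Deriv}).
\end{proof}

\subsection{Separation of scales}

We now translate $u$ while keeping $v$ fixed. The next result says that, up to a small error, this only multiplies each mode of $y$, $F$ and $G$ by a phase, which is the same for the three functions. Set $A=\lambda N$.

\begin{proposition}\label{PropTwo}
There is an odd map $m:\Z\to\Z\cap[-A,A]$ satisfying
\begin{equation}\label{Mk}
m(k)=k\quad\text{if }|k|\le A,\qquad|m(k)|\le\lambda^{-1/2}|k|\quad\text{if }|k|>A,
\end{equation}
and a real continuous function $Y(t,x)$, $T$-periodic in both variables and smooth in $x$, with the following properties. Define the $L^2$ isometry
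$$
(Ez)(t,x)=\sum_kz_k\,e^{i\omega(kt+m(k)x)}.
$$
Then $\|\partial_xY\|\le A$, and
\begin{equation}\label{TwoScale}
\|f(Y)-EF\|+\|g(Y)-EG\|+A^{-1}\|\partial_x(Y-Ey)\|\le\nu^CN^{-\sigma}.
\end{equation}
\end{proposition}

\begin{proof}
\underline{Step 1: a family with two parameters}. For $x,n\in\R$, define the real function
$$
\psi_{x,n}(t)=u(t+x)+\sum_kv_k\,e^{2\pi in\delta_k}e^{ik\omega t}.
$$
Then $\psi_{0,0}=u+v$, and
\begin{equation}\label{Equiv}
\tau_{2q}\psi_{x,n}=\psi_{x+2q,\,n+q},\qquad q\in\Z.
\end{equation}
From (\ref{Basic}) and (\ref{Sum1}), we get $\sum|ku_k|\le\nu^CN$ and $\sum|\delta_kv_k|\le\nu^C(\lambda^3N)^{-1}$. Given the spectra of $u$ and $v$, this implies
\begin{equation}\label{Paths}
\|\partial_x^j\psi_{x,n}\|_\infty\le(\nu^CN)^j,\qquad
\|\partial_n^j\psi_{x,n}\|_\infty\le\Big(\frac{\nu^C}{\lambda^3N}\Big)^j,\qquad j\ge1.
\end{equation}
Use (\ref{Equiv}) and the last assertion of lemma \ref{LemSums}, with $X=\lambda^2N$. Every $\psi_{x,n}$ is a translate of some $\psi_{x',n'}$ with $|x'|\le\nu^C(\lambda^2N)^{-1}$ and $|n'|\le\lambda^2N+1$. By (\ref{Paths}), $\|\psi_{x',n'}-u-v\|_\infty\le\nu^C/\lambda$. Hence the whole family lies in $\mathcal U$.

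Put $Y_{x,n}=\psi_{x,n}+W(\psi_{x,n})$ and $Y(t,x)=Y_{x,0}(t)$. By (\ref{Deriv}) and (\ref{Paths}), $\|\partial_xY\|\le\nu^CN\le A$.

\noindent\underline{Step 2: localization of the spectrum}. Let $\Phi_{x,n}$ be one of $W(\psi_{x,n})$, $f(Y_{x,n})$, $g(Y_{x,n})$. Write
$$
\Phi(t,x)=\Phi_{x,0}(t)=\sum_{k,m}\widehat\Phi(k,m)\,e^{i\omega(kt+mx)}.
$$
By (\ref{Deriv}) in the variable $x$,
$$
\sum_{k,m}|m\omega|^{2\ell}\,|\widehat\Phi(k,m)|^2\le(\nu^CN)^{2\ell}.
$$
For $q\in\Z$, (\ref{Equiv}) gives $\Phi_{x,q}(t)=\Phi(t+2q,x-2q)$. The Fourier coefficients of this function are $e^{2\pi iq\delta_{k-m}}\widehat\Phi(k,m)$. A finite difference of order $\ell$ and step $1$ is bounded by the supremum of the derivative of order $\ell$. So (\ref{Deriv}) in the variable $n$ yields
$$
\sum_{k,m}|e^{2\pi i\delta_{k-m}}-1|^{2\ell}\,|\widehat\Phi(k,m)|^2\le\Big(\frac{\nu^C}{\lambda^3N}\Big)^{2\ell}.
$$
Define
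$$
\Sigma=\{(k,m)\in\Z^2:\ |m|\le A,\ |\delta_{k-m}|\le(\lambda^2N)^{-1}\}.
$$
We use the first estimate where $|m|>A$, and the second one on the rest of the complement of $\Sigma$. Since $(\nu^C/\lambda)^{2\ell}\le\exp(-\nu^{35})\le N^{-\nu/2}$, we get
\begin{equation}\label{Off}
\sum_{(k,m)\notin\Sigma}(1+m^2)\,|\widehat\Phi(k,m)|^2\le CA^2(\nu^C/\lambda)^{2\ell}\le N^{-2\sigma}.
\end{equation}

\noindent\underline{Step 3: $\Sigma$ is a graph}. By (\ref{Sep}), a nonzero integer $l$ with $|\delta_l|\le2(\lambda^2N)^{-1}$ satisfies $|l|\ge3\lambda^{1/2}A$. For each $k$, there is therefore at most one $m$ with $(k,m)\in\Sigma$. Call it $m(k)$, and put $m(k)=0$ if there is none. The map $m$ is odd, and $m(k)=k$ for $|k|\le A$.

If $|k|>A$ and $(k,m)\in\Sigma$, then $l=k-m\ne0$, so $|k|\ge\lambda^{1/2}A$. This proves (\ref{Mk}). Moreover $m(k)=0$ on the spectrum of $v$. Hence $E(u+v)(t,x)=\psi_{x,0}(t)$, and
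\begin{equation}\label{YW}
Y-Ey=W(\psi_{x,0})-Ew.
\end{equation}

The $k$-th coefficient of $\Phi_{0,0}$ is $\sum_m\widehat\Phi(k,m)$. By the Cauchy--Schwarz inequality in $m$ and (\ref{Off}),
$$
\sum_k\big|(\Phi_{0,0})_k-\widehat\Phi(k,m(k))\big|^2\le CN^{-2\sigma}.
$$
Using (\ref{Off}) again, together with $\|\partial_xEz\|\le A\|z\|$, we obtain
$$
\|\Phi-E\Phi_{0,0}\|+A^{-1}\|\partial_x(\Phi-E\Phi_{0,0})\|\le CN^{-\sigma}.
$$
By (\ref{Close}) and (\ref{GevY}), $\Phi_{0,0}$ differs from $w$, $F$ or $G$, respectively, by at most $\nu^CN^{-\sigma}$ in $L^2$. With (\ref{YW}), this proves (\ref{TwoScale}).
\end{proof}

\subsection{The energy flux}\label{SubFlux}

\begin{proof}[Proof of theorem \ref{ThMain}]
Let $P_X$ be the projection on the modes $|k|>X$.

\noindent\underline{Step 1: the flux is small}. Periodicity in $x$ gives $\langle h(Y),\partial_xY\rangle=0$. Proposition \ref{PropTwo} and (\ref{Basic}) then imply
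$$
\Big|\sum_km(k)\,\Theta_k\Big|=|\langle EH,\partial_xEy\rangle|\le\nu^CAN^{-\sigma}.
$$
On the other hand, (\ref{Balance}), (\ref{Mk}) and $\sum k\Theta_k=0$ give
$$
\sum_{|k|>A}\Big(1-\frac{m(k)}k\Big)D_k=-2\sum_k(k-m(k))\,\Theta_k=2\sum_km(k)\,\Theta_k.
$$
The weights on the left lie between $1-\lambda^{-1/2}$ and $1+\lambda^{-1/2}$. We drop the nonnegative first term of $D_k$, and bound its last term by (\ref{SourceTail}). This leaves
\begin{equation}\label{TailBalance}
(1-\lambda^{-1/2})\,\|P_A(F-s)\|^2-(1+\lambda^{-1/2})\,\|P_AG\|^2\le\nu^CAN^{-\sigma}.
\end{equation}

\noindent\underline{Step 2: the high modes dissipate}. By (\ref{Hyp}), $|g(r)-g(r')|\le\gamma|f(r)-f(r')|$ for all real $r,r'$. Take $r=Y(t+\theta,x-\theta)$ and $r'=Y(t,x)$, square, and average over $t$, $x$ and $\theta$. Parseval's identity gives
$$
\|\mathsf Q\,g(Y)\|\le\gamma\,\|\mathsf Q\,f(Y)\|,
$$
where $\mathsf Q$ is the projection on the modes $(k,m)$ with $k\ne m$. By (\ref{Mk}), $\mathsf QE=EP_A$. Hence (\ref{TwoScale}) yields
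$$
\|P_AG\|\le\gamma\|P_AF\|+\nu^CN^{-\sigma}.
$$
We insert this in (\ref{TailBalance}), and use $\gamma<1$, $\|F\|\le C$ and $\|P_As\|\le CN^{-\sigma}$. The result is
\begin{equation}\label{Tail}
\|P_AF\|^2\le\nu^C\lambda\,N^{1-\sigma}.
\end{equation}

\noindent\underline{Step 3: compactness}. The window depends on $y$, but in all cases
$$
\exp(\nu^{34})\le N\le A\le\exp((\nu+1)^{34}).
$$
For large $X$, choose $\nu$ such that $(\nu+1)^{34}\le\log X<(\nu+2)^{34}$. Then (\ref{Tail}) gives $\|P_XF\|^2\le X^{1-\sigma+o(1)}$ as $X\to\infty$, uniformly in $y$ and $\eps$. Thus $F$ is uniformly bounded in $H^r_\sharp$ for $1\le r<(\sigma-1)/2$. So is $y=f^{-1}(F)$, since $f^{-1}$ is smooth on $\R$.

As $\sigma>3$, we may take $r>1$. The solutions given by lemma \ref{LemReg} then converge in $H^1_\sharp$ along a sequence $\eps\to0$, and the limit solves (\ref{NDDE}). The estimates also hold for $\eps=0$, so Rellich's theorem gives the compactness of the set of solutions.
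\end{proof}

\subsection{Two cracks}

Consider two cracks with stress--opening laws $\mathcal F_1,\mathcal F_2$, which separate three media of impedances $Z_0,Z_1,Z_2$. If the travel time between the cracks is $1$, the method of characteristics gives, as in \cite{JL12},
\begin{equation}\label{System}
\begin{aligned}
y_1'(t)+y_2'(t-1)+f_1(y_1(t))+g_2(y_2(t-1))&=s_1(t),\\
y_2'(t)+y_1'(t-1)+f_2(y_2(t))+g_1(y_1(t-1))&=s_2(t).
\end{aligned}
\end{equation}
Here $f_1=(Z_0^{-1}+Z_1^{-1})\mathcal F_1$ and $g_1=(Z_0^{-1}-Z_1^{-1})\mathcal F_1$. The same formulas with $Z_2,\mathcal F_2$ in place of $Z_0,\mathcal F_1$ give $f_2,g_2$. The condition $\gamma<1$ is thus automatic.

\begin{corollary}\label{CorCracks}
If each pair $(f_i,g_i)$ satisfies (\ref{Hyp}) and (\ref{Gevrey}), then theorem \ref{ThMain} holds for (\ref{System}), with the same set $\TT$.
\end{corollary}

\begin{proof}
Let $\mathsf C$ exchange the two coordinates, and let $f,g$ act componentwise. Set
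$$
Ly=(1+\eps)y'+\mathsf C\tau y',\qquad\NN(y)=f(y)+\mathsf C\tau g(y),\qquad h=(1+\eps)f-g.
$$
Since $\mathsf C$ is an isometry, (\ref{Balance}) holds with Hermitian products. In the basis $(1,\pm1)/\sqrt2$, the operator $L$ splits into the two scalar operators with $c=\pm1$. The sign argument in lemma \ref{LemReg}, the bounds (\ref{GevY}) and the pointwise inequality between $g$ and $f$ apply to each component.

The only step to be changed is the proof of (\ref{Diag}), where $d_k$ is now a matrix. Take $\beta=\operatorname{tr}(a_0-b_0)/(2\pi\omega)$. In the above basis, the off-diagonal entries of $d_k$ are bounded by $C$, and the diagonal entries are
$$
d_k^\pm=ik\omega(1+\eps\pm e^{-ik\omega})+\tfrac12\operatorname{tr}a_0\pm\tfrac12e^{-ik\omega}\operatorname{tr}b_0.
$$
These are scalar symbols as in lemma \ref{LemLin}, both with this value of $\beta$, so they satisfy (\ref{Diag}). On $R$, both have modulus at least $\omega\lambda$. On $S$, one has modulus at least $\omega N$ and the other at least $\omega\nu^{-7}$. Hence $|\det d_k|\ge|d_k^+d_k^-|/2$ and $|d_k^{-1}|\le C(|d_k^+|^{-1}+|d_k^-|^{-1})$, which gives (\ref{Diag}).
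\end{proof}

\subsection{Rational periods}

Rational periods do not belong to $\TT$. They are handled by the splitting into kernel and range used for the vibrating string \cite{BN}, and need no Gevrey regularity.

\begin{theorem}\label{ThRational}
Assume (\ref{Hyp}) and (\ref{Growth}). If $T$ is rational, then (\ref{NDDE}) has a solution in $H^1_\sharp$ for every $s\in H^2_\sharp$.
\end{theorem}

\begin{proof}
It suffices to bound the solutions of lemma \ref{LemReg} in $H^1_\sharp$ uniformly in $\eps$, and to take a weak limit. By (\ref{Total}) and an integration by parts,
$$
\|F-s\|^2-\gamma^2\|F\|^2\le4\|s'\|_\infty\|y\|_{L^1}.
$$
With (\ref{Growth}), this bounds $\|F\|$ and $\|y\|_{L^1}$.

Write $T=p/q$. The orthogonal projection on $\ker(1+c\tau)$ is $\mathsf P=\frac1{2p}\sum_{j=0}^{2p-1}(-c\tau)^j$. Put $z=\mathsf Py$ and $\zeta=y-z$. The numbers $1+ce^{-ik\omega}$ take finitely many values, and adding $\eps$ increases their moduli. Hence $\|\zeta'\|\le C\|Ly\|\le C$, and $\zeta$ is bounded in $H^1_\sharp$.

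Let $h_0=f-cg$, which is an increasing diffeomorphism of $\R$. Applying $\mathsf P$ to (\ref{Reg}) gives $\eps z'+\mathsf Ph_0(y)=\mathsf Ps$. Thus $z\in H^2_\sharp$, and
$$
\eps z'(t)+\frac1{2p}\sum_{j=0}^{2p-1}(-c)^j\,h_0\big((-c)^jz(t)+\zeta(t-j)\big)=\mathsf Ps(t).
$$
At a maximum point of $|z|$, the first term vanishes. Each term of the sum tends to $\pm\infty$ as $z(t)\to\pm\infty$. So $z$ and $y$ are uniformly bounded, and $1/C\le h_0'(y)\le C$. Finally, we differentiate the equation and multiply by $z'$:
$$
\langle h_0'(y)(z'+\zeta'),z'\rangle=\langle s',z'\rangle.
$$
This bounds $\|z'\|$.
\end{proof}

\section{Uniqueness and stability}\label{SecStab}

\subsection{Small sources, every period}

Each initial datum in $H^1(-1,0)$ generates a unique global solution of (\ref{NDDE}). Indeed, on each unit interval one solves an equation $y'+f(y)=\phi$ with $\phi\in L^2$, and $yf(y)\ge0$ prevents blow-up.

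\begin{theorem}\label{ThSmall}
Assume (\ref{Hyp}) with $f,g\in C^3$, and let $T>0$ be arbitrary. There are $\eta_0,C>0$ such that the following holds whenever $\|s\|_{H^3_\sharp}\le\eta_0$.
\begin{enumerate}
\item Equation (\ref{NDDE}) has a solution $y_*\in H^2_\sharp$, with $\|y_*\|_{H^2}\le C\|s\|_{H^3}$.
\item Any solution $y$ close enough to $y_*$ in $H^1(-1,0)$ satisfies
$$
\sup_{t\ge0}\|y-y_*\|_{H^1(t-1,t)}\le C\|y-y_*\|_{H^1(-1,0)},\qquad\lim_{t\to+\infty}(y-y_*)(t)=0.
$$
\item If (\ref{Growth}) holds, then every solution $y$ is bounded in $H^1(t-1,t)$ uniformly in $t\geq0$, and $(y-y_*)(t)\to0$. In particular, $y_*$ is the only periodic solution.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{Step 1: a linear estimate}. Let $0<\eps\le1$, $0\le\mu\le1$ and $\|y\|_{H^2}\le\rho\le1$. Put $a=f_\mu'(y)$ and $b=g_\mu'(y)$, with the notation of lemma \ref{LemReg}. Then $1/C\le a\le C$, $|b|\le\gamma a$, and $\|a'\|_\infty+\|b'\|_\infty\le C\rho$. If $z,\phi\in H^1_\sharp$ satisfy $Lz+az+\tau(bz)=\phi$, then
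$$
\|(1+\eps)z'+az-\phi\|=\|z'+c\,bz\|.
$$
Expanding and integrating by parts gives
$$
\|az-\phi\|^2-\|bz\|^2\le C\rho\|z\|^2+4\|z\|\,\|\phi'\|.
$$
For small $\rho$, it follows that $\|z\|\le C\|\phi\|_{H^1}$, uniformly in $\eps$ and $\mu$.

\noindent\underline{Step 2: existence}. The map (\ref{MapK}) is also continuous and compact on $H^2_\sharp$. Suppose that $y=\mu\mathcal K(y)$ and $\|y\|_{H^2}\le\rho$. Then $y\in H^3_\sharp$, and step 1 applies to $z=y$, $y'$ and $y''$. The corresponding functions $\phi$ are
\begin{gather*}
\mu s+(ay-f_\mu(y))+\tau(by-g_\mu(y)),\qquad\mu s',\\
\mu s''-f_\mu''(y)\,y'^2-\tau\big(g_\mu''(y)\,y'^2\big).
\end{gather*}
Hence $\|y\|_{H^2}\le C\|s\|_{H^3}+C\|y\|_{H^2}^2$. Choosing $\rho$ and then $\eta_0$ small, we get $\|y\|_{H^2}\le2C\|s\|_{H^3}<\rho$. The Leray--Schauder theorem gives a fixed point of $\mathcal K$ with this bound. Letting $\eps\to0$ proves assertion 1.

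\noindent\underline{Step 3: stability}. We extend to $g\neq0$ the computation of \cite[Proposition 1]{JL}. Let $z=y-y_*$ and $h_0=f-cg$. Write $\Delta_\varphi=\varphi(y_*+z)-\varphi(y_*)$ for $\varphi=f,g,h_0$. Define
\begin{gather*}
K(t,z)=\int_0^z\big(h_0(y_*(t)+r)-h_0(y_*(t))\big)\,dr,\\
\mathcal E(t)=\int_{t-1}^t(z'+c\Delta_g)^2+2K(t,z(t)).
\end{gather*}
Then $K\ge\min(z^2,|z|)/C$, and $K\le Cz^2$ for $|z|\le1$. Since $z'+\Delta_f=-c\,\tau(z'+c\Delta_g)$, we have almost everywhere
$$
\mathcal E'=\Delta_g^2-\Delta_f^2+2y_*'\,\big(\Delta_{h_0}-h_0'(y_*)z\big).
$$
By Taylor's formula, $|\Delta_{h_0}-h_0'(y_*)z|\le C\Delta_f^2$ for $|z|\le1$. Under (\ref{Growth}), this holds for all $z$, because $|z|+|\Delta_f|\le C\Delta_f^2$ for $|z|\ge1$. After decreasing $\eta_0$, we obtain
$$
\mathcal E'\le-\tfrac12(1-\gamma^2)\,\Delta_f^2
$$
as long as $|z|\le1$, and without restriction under (\ref{Growth}).

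For small initial data, the lower bound on $K$ keeps $|z|<1$ for all time, and the bound in assertion 2 follows. In both cases, $z$ is bounded, $z'$ is uniformly bounded in $L^2(t-1,t)$, and $z\in L^2(0,\infty)$. A uniformly continuous function in $L^2(0,\infty)$ tends to zero, which ends the proof.
\end{proof}

\subsection{Loss of uniqueness}

Uniqueness cannot be added to theorem \ref{ThMain}, even when $g=0$.

\begin{proposition}\label{PropTwoSol}
Let $g=0$, and let $f\in C^\infty$ satisfy (\ref{Hyp}). If $f$ is not linear, there is a nonempty open set of periods $T$ for each of which some smooth source has two distinct smooth $T$-periodic solutions.
\end{proposition}

\begin{proof}
Choose $r_0$ with $f''(r_0)\ne0$. Take $\omega=p\pi+\delta$, where $p$ is a large integer with $c(-1)^p=-1$, and $\delta>0$ is such that $\omega\delta$ is close to $f'(r_0)$. This defines an open set of periods, on which $\delta$ is small. Let
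$$
Z(x)=(1+\xi\sin2x)\sin x,\qquad
\xi=\frac{\cos\delta-1}{\cos\delta\sin2\delta+2\sin\delta\cos2\delta}=O(\delta).
$$
Then $Z(x+\pi)=-Z(x)$ and $Z'(0)=Z'(-\delta)$. The function $V(x)=(Z'(x)-Z'(x-\delta))/\delta$ vanishes on $\pi\Z$, and tends to $-\sin x$ in $C^1$ as $\delta\to0$. So $V/Z$ is smooth and tends uniformly to $-1$. The function $z(t)=Z(\omega t)$ satisfies
$$
z'+c\,\tau z'+az=0,\qquad a(t)=-\omega\delta\,(V/Z)(\omega t),
$$
where $a$ is uniformly close to $f'(r_0)$.

For small $\eta>0$, the implicit function theorem gives a smooth $T$-periodic function $y$, close to $r_0$, such that
$$
\int_0^1f'\big(y(t)+\theta\eta z(t)\big)\,d\theta=a(t).
$$
Then $f(y+\eta z)-f(y)=\eta az$. Hence $y$ and $y+\eta z$ both solve (\ref{NDDE}) with the source $s=y'+c\,\tau y'+f(y)$.
\end{proof}

\section{Conclusion}\label{SecConclu}

We have obtained the following picture of the forced critical NDDE:
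\begin{itemize}
\item theorem \ref{ThMain} and corollary \ref{CorCracks}: for Gevrey laws and all periods outside one fixed null set, every smooth source has a smooth periodic response, both for the scalar model and for two cracks;
\item theorem \ref{ThRational}: under (\ref{Growth}), the scalar model also has a periodic response at any amplitude for every rational period;
\item theorem \ref{ThSmall} and proposition \ref{PropTwoSol}: for small sources and any period, there is an asymptotically stable response, which is unique and globally attractive under (\ref{Growth}); without smallness, uniqueness may fail;
\item proposition \ref{PropNull}: the condition (\ref{Old}) holds only on a null set of periods.
\end{itemize}
Some questions remain open. We do not know whether theorem \ref{ThMain} holds for every irrational period, or for laws of finite smoothness. The contact laws of \cite{JL12} that are singular at a maximal closure of the crack are not covered by (\ref{Gevrey}). Finally, for large sources our estimates concern periodic solutions only, and the boundedness of all solutions of the Cauchy problem is not settled.

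\begin{thebibliography}{99}
\bibitem{BN} H. Brezis, L. Nirenberg, Forced vibrations for a nonlinear wave equation, Comm. Pure Appl. Math. 31 (1978) 1--30.
\bibitem{CET} P. Constantin, W. E, E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, Comm. Math. Phys. 165 (1994) 207--209.
\bibitem{CW} W. Craig, C. E. Wayne, Newton's method and periodic solutions of nonlinear wave equations, Comm. Pure Appl. Math. 46 (1993) 1409--1498.
\bibitem{EW} M. Einsiedler, T. Ward, Ergodic Theory with a View towards Number Theory, Springer, 2011.
\bibitem{GMW} G. P. Galdi, B. Muha, J. T. Webster, From polynomial stability to periodic well-posedness in partially dissipative systems, arXiv:2605.12892.
\bibitem{Har} G. Harman, Metric Number Theory, Oxford University Press, 1998.
\bibitem{JL12} S. Junca, B. Lombard, Interaction between periodic elastic waves and two contact nonlinearities, Math. Models Methods Appl. Sci. 22 (2012); hal-00549051.
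\bibitem{JL} S. Junca, B. Lombard, Stability of a critical nonlinear neutral delay differential equation, J. Differential Equations 256 (2014); arXiv:1210.5831. Statements are quoted from the arXiv version.
\bibitem{JL15} S. Junca, B. Lombard, Stability of neutral delay differential equations modeling wave propagation in cracked media, 2015; hal-01247637.
\bibitem{KR} I. Kmit, L. Recke, Fredholm alternative and solution regularity for time-periodic hyperbolic systems, Differential Integral Equations 29 (2016) 1049--1070.
\bibitem{LR} C. Laurent, I. Rivas, Periodic solutions for weakly damped systems, arXiv:2605.18321.
\bibitem{LGZ} S. Lu, W. Ge, Z. Zheng, Periodic solutions to a kind of neutral functional differential equation in the critical case, J. Math. Anal. Appl. 293 (2004) 462--475.
\bibitem{MSW} B. Muha, S. Schwarzacher, J. T. Webster, Range failure, resolvent growth, and resonance in partially dissipative systems, arXiv:2609.17712.
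\bibitem{Nei} A. I. Neishtadt, The separation of motions in systems with rapidly rotating phase, J. Appl. Math. Mech. 48 (1984) 133--139.
\end{thebibliography}

\end{document}
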